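\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\cd}{\circledast}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}
\newcommand{\tp}{\tilde p}
\newcommand{\bt}{\bar\tau}
\newcommand{\R}{\mathscr R}

\begin{document}

\title[Existence of the Macdonald superpolynomials]{Macdonald polynomials in superspace: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Macdonald superpolynomials are specified by an overdetermined set of triangularity and orthogonality conditions. Blondeau-Fournier, Desrosiers, Lapointe and Mathieu proved that these conditions have a unique solution, using the non-symmetric Macdonald polynomials and a difficult kernel identity. We give a short and elementary proof of their theorem. It uses two operators of the form $QQ^\perp+Q^\perp Q$, where $Q$ is a known supercharge and the adjoint is taken in the power-sum scalar product. Self-adjointness is then automatic, and triangularity is read off from an expansion in geometric series. No Hecke algebra, reproducing kernel or previously constructed family of Macdonald polynomials is needed.
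\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Macdonald superpolynomials and the existence problem}
An extension of the Macdonald polynomials to superspace, where every commuting variable $x_i$ has an anticommuting partner $\theta_i$, was proposed in \cite{BDLM1}. As in the classical theory \cite[Chap.~VI]{Mac}, one asks for a basis that is orthogonal and also unitriangular with respect to a partial order. The Gram--Schmidt process only gives triangularity for a total order, so the existence of such a basis requires a proof.

The proof was found by Blondeau-Fournier, Desrosiers, Lapointe and Mathieu \cite{BDLM2}. They obtain the superpolynomials by (anti)symmetrizing non-symmetric Macdonald polynomials, check stability in the number of variables, and build eigenoperators from the Cherednik operators. Triangularity comes from a refined analysis of the action of the latter on monomials. The hardest step, self-adjointness, is a long computation on a reproducing kernel. It rests on a divided-difference identity of Lascoux and, at the end, on the classical case. The later characterization of the $m$-symmetric Macdonald polynomials by triangularity and orthogonality \cite{CL} also starts from the non-symmetric theory.

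\subsection{The main result: an elementary proof}
We prove the following theorem, which is \cite[Theorem~1]{BDLM2}, without any of these tools. The notation is recalled in Section~\ref{sps}.

\begin{theorem}\label{main}
There is a unique family of symmetric superpolynomials $P_\La=P_\La(x,\theta;q,t)$ in infinitely many variables, with coefficients in $\mathbb Q(q,t)$ and indexed by the superpartitions, such that
\begin{equation}\label{cond}
\begin{array}{ll}
1)& P_\La=m_\La+\sum_{\Om<\La}v_{\La\Om}\,m_\Om,\\[3pt]
2)& \LL P_\La|P_\Om\RR_{q,t}=0\quad\text{if}\quad \La\neq\Om .
\end{array}
\end{equation}
Here $<$ is the dominance order on superpartitions and, for $\La=(\La^a;\La^s)$ of fermionic degree $m$,
\begin{equation}\label{sp}
\begin{gathered}
\LL p_\La|p_\Om\RR_{q,t}=(-1)^{\binom m2}z_\La(q,t)\,\delta_{\La\Om},\\
z_\La(q,t)=z_{\La^s}\,q^{|\La^a|}\prod_{i=1}^{\ell(\La^s)}\frac{1-q^{\La^s_i}}{1-t^{\La^s_i}} .
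\end{gathered}
\end{equation}
\end{theorem}

The only fact about superpolynomials that we take for granted is one that the statement presupposes: the $m_\La$ and the $p_\La$ are bases. Besides linear algebra, the proof uses Taylor's formula, one partial fraction decomposition and the geometric series.

\subsection{The key ingredient: two pairs of adjoint supercharges}
We follow Macdonald's strategy \cite[Sect.~VI.4]{Mac}, which is to find self-adjoint triangular operators whose diagonal entries separate the labels. Ours are anticommutators $H_\nu=Q_\nu R_\nu+R_\nu Q_\nu$, for $\nu=0,1$, of odd operators called supercharges. This is the familiar form of a Hamiltonian in supersymmetric quantum mechanics \cite{Wit}.

The operators themselves are not new. Up to normalization and elementary terms, the pair $Q_0,R_0$ in $N$ variables is due to Blondeau-Fournier, Desrosiers and Mathieu \cite{BDM}. Their Hamiltonian is self-adjoint by construction for a scalar product given by an integral over a torus, and its eigenfunctions are taken from \cite{BDLM2}. Their second pair differs from ours and involves projectors on the fermionic sectors. The survey \cite[Sect.~4.5]{Comp} presents the eigenvalue approach to existence in terms of supercharges, referring to earlier articles for the triangularity. The power-sum forms of both our pairs appear, up to signs and elementary terms, in the work of Kanno, Ohkawa and Shiraishi \cite[Conjecture~1.1 and the formulas following it]{KOS}. They are conjectured there to realize certain modes of a quantum toroidal algebra acting on the $P_\La$, and the anticommutators and the corresponding eigenvalues are computed. Power-sum Hamiltonians had been conjectured earlier in \cite{GMT}.

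What we add is that these operators prove Theorem~\ref{main} from scratch. This rests on two observations. First, $Q_\nu$ and $R_\nu$ are adjoint, up to a constant in each degree, for the very scalar product \eqref{sp}. This replaces the kernel computation. Second, the part of $H_\nu$ that moves a fermion from $j$ to $i$ carries a factor $x_{\max(i,j)}/x_{\min(i,j)}$, which is just enough to keep both $\La^*$ and $\La^\cd$ from increasing. This replaces the analysis of the Cherednik operators.

By uniqueness, we obtain the same superpolynomials as \cite{BDLM2}. The other results of that article, such as the relation with the non-symmetric polynomials and the constant-term norm, are neither used nor reproved.

\subsection{Organization of the article}
Section~\ref{sps} fixes the notation. In Section~\ref{ops}, the operators $H_0$ and $H_1$ are defined, written in $N$ variables, and shown to be triangular. Theorem~\ref{main} is deduced in Section~\ref{exist}.

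\section{Superpartitions and symmetric superpolynomials}\label{sps}

For $\alpha,\beta\in\mathbb Z^N$, we write $\alpha\le\beta$ if $\alpha_1+\dots+\alpha_k\le\beta_1+\dots+\beta_k$ for all $k$, with equality for $k=N$. This order is invariant under translations. On partitions, padded with zeros, it is the dominance order. For a partition $\lambda$ with $n_i$ parts equal to $i$, we set $z_\lambda=\prod_{i\geq1} i^{n_i}n_i!$.

A superpartition is a pair $\La=(\La^a;\La^s)=(\La_1,\dots,\La_m;\La_{m+1},\dots,\La_\ell)$ of integer sequences with $\La_1>\dots>\La_m\ge0$ and $\La_{m+1}\ge\dots\ge\La_\ell>0$. Its degree is $(n|m)$, where $n=\sum_i\La_i$, and $m$ is its fermionic degree. Note that $\ell\le n+m$. Sorting the entries of $\La$ gives a partition $\La^*$. Sorting them after adding $1$ to each entry of $\La^a$ gives a partition $\La^\cd$. These two partitions determine $\La$, and $\La^\cd_i-\La^*_i\in\{0,1\}$ for all $i$. The dominance order on superpartitions \cite{DLM2} is
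\begin{equation}\label{order}
\Om\le\La\quad\text{iff}\quad\Om^*\le\La^*\ \text{ and }\ \Om^\cd\le\La^\cd .
\end{equation}
In particular, comparable superpartitions have the same degree.

Let $\R_N$ be the algebra of polynomials over $\mathbb Q(q,t)$, in commuting variables $x_1,\dots,x_N$ and anticommuting variables $\theta_1,\dots,\theta_N$, that are invariant under the permutations of the pairs $(x_i,\theta_i)$. Let $\R=\bigoplus_{n,m}\R^{n,m}$ be the graded inverse limit of the $\R_N$, where $n$ is the degree in $x$ and $m$ the degree in $\theta$. We denote by $\rho:\R\to\R_N$ the homomorphism that sets $x_i=\theta_i=0$ for $i>N$.

The space $\R^{n,m}$ has two standard bases, indexed by the superpartitions of degree $(n|m)$ \cite{DLM1}:
\begin{enumerate}
\item the monomial basis, where $m_\La$ is the sum of the distinct images of $\theta_1\cdots\theta_m\,x_1^{\La_1}\cdots x_\ell^{\La_\ell}$ under the permutations of the pairs $(x_i,\theta_i)$;
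\item the power-sum basis $p_\La=\tp_{\La_1}\cdots\tp_{\La_m}\,p_{\La_{m+1}}\cdots p_{\La_\ell}$, where
\[
\tp_k=\sum_i\theta_ix_i^k\quad(k\ge0),\qquad p_r=\sum_ix_i^r\quad(r\ge1).
\]
\end{enumerate}
Thus $\R$ is the tensor product of the polynomial algebra in the $p_r$ and the exterior algebra in the $\tp_k$. Throughout, a function used as an operator acts by left multiplication, and $\partial_{\theta_i}$, $\partial_{\tp_k}$ are left derivatives.

The sign in \eqref{sp} is constant on each $\R^{n,m}$, and these spaces are mutually orthogonal. The sign therefore has no effect on Theorem~\ref{main}, and we work from now on with the non-degenerate symmetric bilinear form
\begin{equation}\label{form}
\langle p_\La,p_\Om\rangle=z_\La(q,t)\,\delta_{\La\Om}.
\end{equation}
Let $X^\perp$ denote the adjoint of a homogeneous operator $X$ for this form. Then
\begin{equation}\label{adj}
p_r^\perp=r\,\frac{1-q^r}{1-t^r}\,\partial_{p_r}\qquad\text{and}\qquad \tp_k^{\,\perp}=q^k\,\partial_{\tp_k}.
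\end{equation}
Indeed, if $p_rp_\La=p_\Om$ and $r$ occurs $d$ times in $\Om^s$, then $\partial_{p_r}p_\Om=d\,p_\La$ and $z_\Om(q,t)=d\,r\frac{1-q^r}{1-t^r}z_\La(q,t)$. If $\tp_kp_\La=\pm p_\Om$, then $\partial_{\tp_k}p_\Om=\pm p_\La$ with the same sign, and $z_\Om(q,t)=q^kz_\La(q,t)$. All other matrix entries vanish.

\section{Two self-adjoint triangular operators}\label{ops}

\subsection{Definition of the operators}
Let $c_k\in\R^{k,0}$ be given by
\begin{equation}\label{ck}
\sum_{k\ge0}c_kz^k=\prod_i\frac{1-tx_iz}{1-x_iz}=\exp\Big(\sum_{r\ge1}\frac{1-t^r}{r}\,p_rz^r\Big).
\end{equation}

\begin{definition}
For $\nu\in\{0,1\}$, we define the following operators on $\R$:
\begin{equation}
Q_\nu=\sum_{k\ge1}q^{-k}\,\tp_{k-\nu}\,c_k^\perp,\qquad
R_\nu=\sum_{k\ge1}c_k\,\partial_{\tp_{k-\nu}},\qquad
H_\nu=Q_\nu R_\nu+R_\nu Q_\nu .
\end{equation}
\end{definition}

Only finitely many terms act non-trivially on a given element. The operator $Q_\nu$ changes the degree by $(-\nu\,|\,1)$ and $R_\nu$ changes it by $(\nu\,|-1)$, so $H_\nu$ preserves each $\R^{n,m}$.

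\begin{proposition}\label{self}
The operators $H_0$ and $H_1$ are self-adjoint.
\end{proposition}
\begin{proof}
By \eqref{adj}, $Q_\nu^\perp=\sum_{k\ge1}q^{-k}c_k\,q^{k-\nu}\partial_{\tp_{k-\nu}}=q^{-\nu}R_\nu$. Hence $H_\nu=q^\nu(Q_\nu Q_\nu^\perp+Q_\nu^\perp Q_\nu)$.
\end{proof}

\subsection{The operators in $N$ variables}
Let $\bt_i$ be the substitution $x_i\mapsto q^{-1}x_i$, which fixes the other $x_j$ and all the $\theta_j$. For $1\le i,j\le N$, we define the rational functions
\begin{equation}
A_j=(1-t)\prod_{k\neq j}\frac{x_j-tx_k}{x_j-x_k}\qquad\text{and}\qquad B_{ij}=\bt_i(A_j)-A_j .
\end{equation}

\begin{lemma}\label{finite}
We have $\rho H_\nu=\widehat H_\nu\,\rho$, where, all products being compositions of operators,
\begin{equation}\label{Hhat}
\begin{split}
\widehat H_\nu={}&\sum_{i}\Big(\partial_{\theta_i}\theta_i\,A_i\,(\bt_i-1)+\theta_i\partial_{\theta_i}\,(q^{-\nu}\bt_i-1)\,A_i\Big)\\
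&+\sum_{i\neq j}\theta_i\partial_{\theta_j}\,(x_j/x_i)^{\nu}\,B_{ij}\,\bt_i .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $a_i=x_i^{-\nu}(\bt_i-1)$ and $b_j=x_j^\nu A_j$. We first express $Q_\nu$ and $R_\nu$ in terms of these operators.

Taking adjoints in \eqref{ck} and replacing $z$ by $z/q$, we get from \eqref{adj}
\[
\sum_{k\ge0}q^{-k}z^k\,c_k^\perp=\exp\Big(\sum_{r\ge1}(q^{-r}-1)z^r\,\partial_{p_r}\Big).
\]
By Taylor's formula, this is the algebra homomorphism that sends $p_r$ to $p_r+(q^{-r}-1)z^r$ and fixes every $\tp_k$. In $N$ variables and for $z=x_i$, the homomorphism $\bt_i$ has the same effect on $p_r$, and it changes $\tp_k$ only by a multiple of $\theta_i$. Since $\theta_i^2=0$, it follows that
\[
\theta_i\,(\bt_i-1)\,\rho=\sum_{k\ge1}q^{-k}\,\theta_ix_i^k\,\rho\,c_k^\perp .
\]
Multiplying by $x_i^{-\nu}$ and summing over $i$ gives
\begin{equation}\label{QN}
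\Big(\sum_i\theta_i\,a_i\Big)\rho=\rho\,Q_\nu .
\end{equation}

Next, the partial fraction decomposition
\[
\prod_{i=1}^N\frac{1-tx_iz}{1-x_iz}=t^N+\sum_{j=1}^N\frac{A_j}{1-x_jz}
\]
shows that $\sum_jA_jx_j^k$ equals $\rho(c_k)$ for $k\ge1$ and $1-t^N$ for $k=0$. The chain rule $\partial_{\theta_j}\rho=\sum_{k\ge0}x_j^k\,\rho\,\partial_{\tp_k}$ then gives
\begin{equation}\label{RN}
\Big(\sum_jb_j\,\partial_{\theta_j}\Big)\rho=\rho\,\big(R_\nu+\delta_{\nu,0}\,(1-t^N)\,\partial_{\tp_0}\big).
\end{equation}
The extra term is present only for $\nu=0$, and it anticommutes with $Q_0$ because $Q_0$ does not involve $\tp_0$.

Consequently $\rho H_\nu=\widehat H_\nu\rho$, where $\widehat H_\nu$ is the anticommutator of $\sum_i\theta_ia_i$ and $\sum_jb_j\partial_{\theta_j}$. As $a_i$ and $b_j$ act on the variables $x$ only, this anticommutator is
\[
\sum_i\big(\partial_{\theta_i}\theta_i\,b_ia_i+\theta_i\partial_{\theta_i}\,a_ib_i\big)+\sum_{i\ne j}\theta_i\partial_{\theta_j}\,(a_ib_j-b_ja_i).
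\]
This is \eqref{Hhat}, since $x_i^{-\nu}\bt_i\,x_i^\nu=q^{-\nu}\bt_i$ and $\bt_iA_j-A_j\bt_i=B_{ij}\bt_i$.
\end{proof}

\subsection{The triangular action on monomials}
Let $e_1,\dots,e_N$ be the standard basis of $\mathbb Z^N$. By a monomial we mean a product $M=\theta_{i_1}\cdots\theta_{i_m}x^\alpha$ with $i_1<\dots<i_m$ and $\alpha\in\mathbb Z^N$. It is determined by its two weights
\begin{equation}
w_0(M)=\alpha\qquad\text{and}\qquad w_1(M)=\alpha+e_{i_1}+\dots+e_{i_m}.
\end{equation}
We say that $M'$ is lower than $M$ if $M'\ne M$, $w_0(M')\le w_0(M)$ and $w_1(M')\le w_1(M)$. We also set
\begin{equation}\label{eps}
\varepsilon(\alpha)=(1-t)\sum_i t^{i-1}\,(q^{-\alpha_i}-1).
\end{equation}
For a partition $\lambda$, the value $\varepsilon(\lambda)$ does not depend on the number of trailing zeros, and it determines $\lambda$.

As is customary for Macdonald operators (cf.\ \cite{Mac2}), we expand the coefficients of $\widehat H_\nu$ in the ring of formal power series
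\[
\mathcal S=\mathbb Q(q,t)[[x_2/x_1,\,x_3/x_2,\,\dots,\,x_N/x_{N-1}]].
\]
The factors of $A_j$ are
\begin{equation}\label{factor}
\frac{t-x_j/x_k}{1-x_j/x_k}\quad(k<j)\qquad\text{and}\qquad\frac{1-t\,x_k/x_j}{1-x_k/x_j}\quad(k>j),
\end{equation}
together with $1-t$. Hence $A_j$ lies in $\mathcal S$ and has constant term $(1-t)t^{j-1}$. The expansion commutes with the $\bt_i$, so $\widehat H_\nu$ acts on the finite sums of products of a monomial by an element of $\mathcal S$.

\begin{lemma}\label{mono}
For every monomial $M$, we have
\begin{equation}
\widehat H_\nu M=\varepsilon\big(w_\nu(M)\big)\,M+\text{a series of monomials lower than $M$}.
\end{equation}
\end{lemma}

\begin{proof}
The operators $\bt_i$, $\partial_{\theta_i}\theta_i$ and $\theta_i\partial_{\theta_i}$ multiply each monomial by a scalar, while multiplication by $x_{k+1}/x_k$ strictly decreases both weights. Up to lower monomials, we may thus replace $A_i$ by its constant term in the first sum of \eqref{Hhat}. With $\alpha=w_0(M)$, the $i$th summand then multiplies $M$ by $(1-t)t^{i-1}(q^{-\alpha_i}-1)$ if $\theta_i$ is absent from $M$, and by $(1-t)t^{i-1}(q^{-\alpha_i-\nu}-1)$ if it is present. These scalars add up to $\varepsilon(w_\nu(M))$.

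Consider now the term $(i,j)$ of the second sum, and let $\beta=e_{\min(i,j)}-e_{\max(i,j)}$, so that $\beta>0$. Only one of the factors \eqref{factor} of $A_j$ involves $x_i$. It is a power series in $x^{-\beta}$, and $\bt_i$ does not change its constant term. Therefore
\begin{equation}
B_{ij}\in x^{-\beta}\,\mathcal S .
\end{equation}
It remains to see that $\theta_i\partial_{\theta_j}(x_j/x_i)^\nu x^{-\beta}$ lowers every monomial that it does not annihilate. The factor $\theta_i\partial_{\theta_j}(x_j/x_i)^\nu$ preserves $w_\nu$ and changes the other weight by $\pm\beta$. The factor $x^{-\beta}$ subtracts $\beta$ from both weights. In total, $w_\nu$ decreases by $\beta$ and the other weight decreases by $0$ or $2\beta$.
\end{proof}

\begin{proposition}\label{tri}
Let $V_\La$ be the span of the $m_\Om$ with $\Om<\La$. Then
\begin{equation}
H_0\,m_\La\in\varepsilon(\La^*)\,m_\La+V_\La\qquad\text{and}\qquad H_1\,m_\La\in\varepsilon(\La^\cd)\,m_\La+V_\La .
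\end{equation}
\end{proposition}

\begin{proof}
Let $\La$ have degree $(n|m)$, and take $N>n+m$. For each $\Om$ of this degree, let $M_\Om$ be the monomial with weights $w_0=\Om^*$ and $w_1=\Om^\cd$. It occurs in $\rho(m_\Om)$ with coefficient $\pm1$, and in no other $\rho(m_\Gamma)$. Up to this sign, the coefficient of $m_\Om$ in an element $f$ of $\R^{n,m}$ is thus the coefficient of $M_\Om$ in $\rho(f)$.

The other monomials of $\rho(m_\La)$ are lower than $M_\La$, since their weights are rearrangements of the partitions $\La^*$ and $\La^\cd$. So $\rho(m_\La)=\pm M_\La+\text{lower monomials}$, and Lemmas~\ref{finite} and~\ref{mono} give, with the same sign,
\[
\rho(H_\nu m_\La)=\pm\,\varepsilon\big(w_\nu(M_\La)\big)\,M_\La+\text{lower monomials}.
\]
By \eqref{order}, $M_\Om$ is lower than $M_\La$ exactly when $\Om<\La$. The result follows.
\end{proof}

\section{Existence and uniqueness}\label{exist}

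The rest is the linear algebra of the classical case.

\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to work in a fixed degree $(n|m)$. The finitely many pairs $(\varepsilon(\La^*),\varepsilon(\La^\cd))$ are distinct, so we can choose $u\in\mathbb Q$ such that the values $h_\La=\varepsilon(\La^*)+u\,\varepsilon(\La^\cd)$ are distinct. Let $H=H_0+uH_1$ and
\begin{equation}\label{P}
P_\La=\Big(\prod_{\Om<\La}\frac{H-h_\Om}{h_\La-h_\Om}\Big)\,m_\La .
\end{equation}
By Proposition~\ref{tri}, each factor maps $m_\La+V_\La$ to itself, which gives condition 1). By the same proposition, $H$ preserves the span of the $m_\Om$ with $\Om\le\La$ and acts triangularly on it, with diagonal entries $h_\Om$. The Cayley--Hamilton theorem thus gives $(H-h_\La)P_\La=0$. Since $H$ is self-adjoint by Proposition~\ref{self}, we have $(h_\La-h_\Om)\langle P_\La,P_\Om\rangle=0$, which gives condition 2).

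We turn to uniqueness. The $P_\La$ are an orthogonal basis for a non-degenerate form, so $\langle P_\La,P_\La\rangle\neq0$. As $V_\La$ is spanned by the $P_\Om$ with $\Om<\La$, it is orthogonal to $P_\La$, and the form is non-degenerate on it. Let $P'_\La$ be a second family satisfying \eqref{cond}. The $P'_\Om$ with $\Om<\La$ also span $V_\La$, so $P'_\La$ is orthogonal to $V_\La$ as well. Then $P'_\La-P_\La$ lies in $V_\La$ and is orthogonal to it, and hence is zero.
\end{proof}

The commutativity of $H_0$ and $H_1$ was not needed in the proof. It comes out as a consequence.

\begin{corollary}
We have $H_0P_\La=\varepsilon(\La^*)P_\La$ and $H_1P_\La=\varepsilon(\La^\cd)P_\La$. In particular, $H_0$ and $H_1$ commute, and these two equations determine $P_\La$ up to a scalar.
\end{corollary}

\begin{proof}
By Proposition~\ref{tri}, $H_0$ preserves $V_\La$ and $H_0P_\La-\varepsilon(\La^*)P_\La$ lies in $V_\La$. This element is also orthogonal to $V_\La$, because $P_\La$ is and $H_0$ is self-adjoint. It therefore vanishes. The same argument applies to $H_1$. The last assertions follow since the $P_\La$ form a basis and their pairs of eigenvalues are distinct.
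\end{proof}

As an illustration, consider the degree $(1|1)$, where $m_{(1;\,)}=\tp_1$ and $m_{(0;1)}=\tp_0p_1-\tp_1$. With $\kappa=(1-t)(q^{-1}-1)$, one finds that $H_0$ acts as the scalar $\kappa$, while
\begin{align*}
H_1m_{(1;\,)}&=\kappa\,(1+q^{-1})\,m_{(1;\,)}+\kappa\,(1-t)\,m_{(0;1)},\\
H_1m_{(0;1)}&=\kappa\,(1+t)\,m_{(0;1)} .
\end{align*}
Formula \eqref{P} gives $P_{(0;1)}=\tp_0p_1-\tp_1$ and
\[
P_{(1;\,)}=m_{(1;\,)}+\frac{q(1-t)}{1-qt}\,m_{(0;1)}=\frac{(1-q)\,\tp_1+q(1-t)\,\tp_0p_1}{1-qt}.
\]
Their orthogonality can be checked from $\langle\tp_1,\tp_1\rangle=q$ and $\langle\tp_0p_1,\tp_0p_1\rangle=(1-q)/(1-t)$.

\end{document}
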